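\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Solitary Waves for Non-Integrable DS Systems]{Solitary Waves and their Absence for Non-Integrable Davey--Stewartson Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klein and Saut conjectured that a Davey--Stewartson system of DS II type has solitary waves only in the integrable focusing case. We prove this for all but countably many values of the coupling constant, for every hyperbolic--elliptic system and for arbitrary profiles in $L^2\cap L^4$. For all values of the coefficients, we prove it for waves of less than three times the lump mass and for waves with positive profile.
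\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks whether the lump soliton of the focusing Davey--Stewartson II (DS II) equation, or any other solitary wave, remains when the coefficients of the equation leave their integrable values. We show that, apart from at most countably many values of the coupling constant, no solitary wave of any size remains. Inverse scattering is not available for this problem. We argue instead from the behavior of the wave at spatial infinity and from a finite-dimensional reduction of Fredholm type.

We write the general hyperbolic--elliptic Davey--Stewartson system \cite{DS,GS90} as
\begin{equation}\label{DS}
\begin{aligned}
iu_t+\partial_1^2u-\partial_2^2u+\left(\chi|u|^2+b\,\partial_1\varphi\right)u&=0,\\
\partial_1^2\varphi+m\,\partial_2^2\varphi&=\partial_1|u|^2 ,
\end{aligned}
\end{equation}
where $m>0$, $\chi,b\in\R$, and $\partial_j=\partial/\partial x_j$. As usual, $\partial_1\varphi$ is obtained from $|u|^2$ by the Fourier multiplier $\xi_1^2/(\xi_1^2+m\xi_2^2)$. A \emph{solitary wave} is a solution
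\begin{equation}\label{wave}
u=e^{i\omega t}e^{i(v_1x_1-v_2x_2)/2}\,Q(x_1-v_1t,\,x_2-v_2t),
\qquad 0\ne Q\in L^2\cap L^4,
\end{equation}
with $\omega,v_1,v_2$ real. The spatial phase is only a normalization of the complex \emph{profile} $Q$. The condition on $Q$ says exactly that $u$ lies in the class in which the $L^2$ Cauchy problem is solved \cite{GS90}.

The integrable focusing DS II equation is the case
\begin{equation}\label{integrable}
m=1,\qquad b>0,\qquad \chi=-b/2 .
\end{equation}
It has the lump $Q=4b^{-1/2}(1+x_1^2+x_2^2)^{-1}$ of Arkadiev, Pogrebkov, and Polivanov \cite{APP}, from which Ozawa \cite{Oz} built a solution that blows up. For general coefficients we put
\[
M_*=\frac{8\pi(1+m)}{|b|\sqrt m}\in(0,\infty] .
\]
In the case \eqref{integrable}, this is the mass $\|Q\|_2^2$ of the lump.

The lump is known to be fragile within the integrable equation. Gadyl'shin and Kiselev \cite{GK}, Pelinovsky and Sulem \cite{PS}, and Perry \cite{Pe} showed that small perturbations of the initial data destroy the corresponding exceptional point of the scattering problem. Much less is known about perturbations of the equation. The standard test family is
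\begin{equation}\label{KS}
iu_t+\partial_1^2u-\partial_2^2u-2u\,\Delta^{-1}\left(\partial_2^2+(1-2\beta)\partial_1^2\right)|u|^2=0,
\end{equation}
that is, $m=1$, $\chi=-2$, $b=4\beta$. Using Pohozaev identities, Ghidaglia and Saut \cite{GS96} showed that \eqref{KS} can have solitary waves only if $0<\beta<2$, and radial ones only if $\beta=1$. Klein and Saut \cite[\S 2.2]{KS} conjectured that neither the lump nor Ozawa's blow-up persists for $\beta\neq1$. We know of no earlier result that excludes general profiles for any $\beta\in(0,2)$. Our main result is:

\begin{theorem}\label{thm:main}
(i) Fix $m>0$ and $b\in\R$. For all but at most countably many $\chi\in\R$, the system \eqref{DS} has no solitary wave.

(ii) Suppose that \eqref{DS} has a solitary wave whose profile satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $\|Q\|_2^2<3M_*$;
\item[(b)] outside a compact set, $Q$ is positive or $|Q|$ is radial.
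\end{itemize}
Then \eqref{integrable} holds.
\end{theorem}

Part (i) holds for a general nonlocal term of order zero (Theorem \ref{thm:count}). By pseudoconformal invariance, a function of Ozawa's type,
\begin{equation}\label{Ozawa}
t^{-1}e^{i(x_1^2-x_2^2)/4t}e^{-i\omega/t}Q(x_1/t,x_2/t),\qquad 0\neq Q\in L^2\cap L^4,
\end{equation}
solves \eqref{DS} exactly when $e^{i\omega t}Q$ does. Rescaling $u$ by $|\beta|^{1/2}$ to fix $b$, we therefore obtain:

\begin{corollary}
For all but at most countably many $\beta$, equation \eqref{KS} has no solitary wave and no solution of the form \eqref{Ozawa}. For every $\beta\ne1$, it has no such solution of mass less than $12\pi/|\beta|$.
\end{corollary}

We do not prove the conjecture in full. A countable set of non-integrable couplings might still carry waves that satisfy neither (a) nor (b). We also say nothing about blow-up that is not of the form \eqref{Ozawa}.

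The profile solves a wave equation in $1+1$ dimensions whose potential decays like the inverse square of the distance, with a coefficient proportional to the mass. In logarithmic characteristic coordinates, the leading part of this potential is independent of time in each quadrant. The possible decay rates of $Q$ are thus the bound states of a one-dimensional Schr\"odinger operator. This is a hyperbolic version of Kondrat'ev's analysis of conical points \cite{Ko}. Part (ii) comes from matching the expansions in the four quadrants across the characteristic axes.

For part (i), we show that the solitary waves form locally a finite-dimensional analytic set, on which the Pohozaev identity forces $\chi$ to be locally constant. The use of analyticity and a Fredholm property to count critical levels goes back to Fu\v c\'\i k, Ne\v cas, Sou\v cek, and Sou\v cek \cite{FNSS}. Here the difficulty is to find a Fredholm formulation of a hyperbolic equation and to show that it captures every solution of finite mass.

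Here is the plan. Section \ref{sec:prelim} collects notation and linear estimates. In \S\ref{sec:decay} we find the decay of an arbitrary solitary wave. In \S\ref{sec:tail} we compute its tail and prove Theorem \ref{thm:main}(ii), and in \S\ref{sec:perturb} we vary the coupling constant and prove Theorem \ref{thm:main}(i). Appendix \ref{app} constructs the Green's function used throughout.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Put $x=(x_1+x_2)/2$ and $y=(x_1-x_2)/2$, so that
\[
\Box:=\partial_1^2-\partial_2^2=\partial_x\partial_y .
\]
The words ``axis'' and ``quadrant'' refer to these coordinates. We write $p=(x,y)$ and $r=\max(|x|,|y|)$, and $r'$ for the same function of $p'$. Integrals are taken with respect to $dp=dx\,dy$ unless stated otherwise. Let $A_0=\{r<2\}$ and $A_j=\{2^j\le r<2^{j+1}\}$ for $j\ge1$. The spaces $X_a$ and $Y_a$ are defined by the norms
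\[
\|f\|_{X_a}=\esssup\,(1+r)^a|f|,\qquad
\|f\|_{Y_a}=\sup_{j\geq 0}2^{j(a-1)}\|f\|_{L^2(A_j)} .
\]
Thus $X_a\subset Y_a$ and $X_aY_c\subset Y_{a+c}$. If $f\in Y_{c+2}$, then $\|f\|_{L^1(A_j)}\lesssim2^{-jc}$. We say that $f\in Y_a$ \emph{at infinity} if $\one_{r>R}f\in Y_a$ for some $R$. Implied constants may depend on the exponents and on the solution under study.

\subsection{The Profile Equation}
Let $\K$ be a Fourier multiplier whose symbol is real, even, homogeneous of degree zero, and smooth away from the origin. Then $\K$ is bounded and symmetric on $L^2$, preserves real functions, and commutes with dilations. Off the diagonal it is convolution with a smooth real function $k$, homogeneous of degree $-2$. For $\gamma,\lambda\in\R$ and $u\in L^2\cap L^4$ we consider
\begin{equation}\label{prof}
\Box u+Vu=\lambda u,\qquad V=V[u,\gamma]=\gamma\rho+\K\rho,\qquad \rho=|u|^2 .
\end{equation}
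Note that $V\in L^2$ and $Vu\in L^1\cap L^{4/3}$. We set
\[
M=\int\rho,\qquad V_0=Mk .
\]

The profile $u=Q$ of \eqref{wave} solves \eqref{prof} with $\lambda=\omega+(v_1^2-v_2^2)/4$ and
\begin{equation}\label{gammaK}
\gamma=\chi+\frac b{1+m},\qquad \K=\frac{bm}{1+m}\,\Box\,(\partial_1^2+m\partial_2^2)^{-1}.
\end{equation}
The operator $\partial_1^2+m\partial_2^2$ has the fundamental solution $(4\pi\sqrt m)^{-1}\log(mx_1^2+x_2^2)$, so in this case
\begin{equation}\label{mu}
V_0=\mu\,\Box\log(mx_1^2+x_2^2),\qquad
\mu=\frac{b\sqrt m}{4\pi(1+m)}\iint|Q|^2\,dx_1dx_2 .
\end{equation}
Condition (a) of Theorem \ref{thm:main} reads $|\mu|<6$. The operator $\K$ is general except in \S\ref{sec:tail}.

\subsection{Singular Integrals}

\begin{lemma}\label{lem:K}
For $f\in L^1\cap L^2$ and $j\ge1$,
\begin{equation}\label{Kest}
2^j\Big\|\K f-k\int_{r<2^j}f\Big\|_{L^2(A_j)}\lesssim\sum_{i\ge0}2^{-|i-j|}\,2^i\|f\|_{L^2(A_i)} .
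\end{equation}
In particular, if $0<\eta<1$, then $\K:Y_{2+\eta}\to Y_2$ is bounded, and $\K f-k\int f\in Y_{2+\eta}$ at infinity for every $f\in Y_{2+\eta}$.
\end{lemma}

\begin{proof}
Let $p\in A_j$ and $p'\in A_i$, and note that $\|f\|_{L^1(A_i)}\lesssim 2^i\|f\|_{L^2(A_i)}$. For $i\le j-2$ use $|k(p-p')-k(p)|\lesssim2^{i-3j}$. For $i\ge j+2$ use $|k(p-p')|\lesssim2^{-2i}$. For $|i-j|\le1$ use the boundedness of $\K$ on $L^2$. This proves \eqref{Kest}, and the last assertions follow by summation.
\end{proof}

\subsection{The Model Operator}\label{sub:model}
Fix an open quadrant $\Gamma$, and let $\sigma$ be the sign of $xy$ on $\Gamma$. In the coordinates $T=\log|xy|$ and $s=\log|x/y|$, which range over $\R^2$, we have
\begin{equation}\label{coords}
r^2=e^{T+|s|},\qquad dp=\tfrac12|xy|\,dT\,ds=|xy|\,\frac{dr}r\,ds,
\end{equation}
and
\[
xy\,(\Box+V_0)=\partial_T^2+H,\qquad H=-\partial_s^2+W(s),\qquad W=xy\,V_0 .
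\]
By homogeneity $W$ depends only on $s$, and $|W(s)|\lesssim e^{-|s|}$. Hence $H$ has finitely many negative eigenvalues, all simple (see \cite{DT}). Let
\[
\Sigma=\Sigma_\Gamma=\{a>0:\ -a^2/4\text{ is an eigenvalue of }H\}.
\]
For $a\in\Sigma$, let $g_a$ be a real normalized eigenfunction. It satisfies $|g_a|\lesssim e^{-a|s|/2}$. We put
\[
U_a=|xy|^{-a/2}g_a(s),\qquad U_a^*=\frac{2\sigma}a|xy|^{a/2}g_a(s).
\]
Then $(\Box+V_0)U_a=0$, $|U_a|\lesssim r^{-a}$, and $|U_a^*|\lesssim r^a$. The following is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:R}
For each $c>0$ with $c\notin\Sigma$, there is a kernel $R_c(p,p')$ on $\Gamma\times\Gamma$, homogeneous of degree zero, with these properties.
\begin{itemize}
\item[(i)] $|R_c(p,p')|\lesssim(r'/r)^c$.
\item[(ii)] If $c<c'$, then $R_{c'}(p,p')=R_c(p,p')+\sum_{a\in\Sigma\cap(c,c')}U_a(p)U_a^*(p')$.
\item[(iii)] Suppose that $w\in X_{c_1}$ for some $c_1>c$, and that $F=(\Box+V_0)w$ is a function on $\Gamma$ with $\int_\Gamma r^c|F|<\infty$. Then $w=R_cF:=\int_\Gamma R_c(\cdot,p')F(p')\,dp'$ on $\Gamma$.
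\end{itemize}
\end{proposition}

By (ii), $R_c=R_{c\pm\eta}$ for small $\eta>0$. Hence
\begin{equation}\label{Rgap}
|R_c(p,p')|\lesssim(r'/r)^c\min(r'/r,\,r/r')^\eta .
\end{equation}

\begin{lemma}\label{lem:asy}
Let $c>0$, $c\notin\Sigma$. Suppose that $\int_{A_0}r^c|F|<\infty$ and that $\|F\|_{L^1(A_j)}\lesssim2^{-jc}$ for $j\ge1$. Then $R_cF=O(r^{-c})$ for $r\geq1$.

Suppose in addition that $F=(\Box+V_0)w$ on $\Gamma$, where $w\in X_{c_1}$ for some $c_1>0$, and that $\int_{A_0}r^\eta|F|<\infty$ for all $\eta>0$. Then there are constants $C_a$ with
\[
w=\sum_{a\in\Sigma,\ a<c}C_aU_a+R_cF .
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{Rgap} by summing over the $A_j$. For the second, Proposition \ref{prop:R}(iii) gives $w=R_{c_0}F$ for small $c_0>0$. Now apply Proposition \ref{prop:R}(ii), noting that $U_a^*F$ is integrable for $a<c$.
\end{proof}

\subsection{Analytic Sets}

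\begin{lemma}\label{lem:an}
Let $B,B'$ be real Banach spaces, and let $\mathcal F:B\to B'$ and $E:B\to\R$ be real-analytic, with $E^{-1}(0)\subset\mathcal F^{-1}(0)$. Suppose that $E(v_0)=0$ and that $D\mathcal F(v_0)$ is Fredholm. Then some neighborhood of $v_0$ in $E^{-1}(0)$ is covered by finitely many connected finite-dimensional analytic submanifolds contained in $E^{-1}(0)$. These may be taken inside any given neighborhood of $v_0$.
\end{lemma}

\begin{proof}
Let $\Pi$ be a bounded projection onto the range of $D\mathcal F(v_0)$. By the analytic implicit function theorem, $\{\Pi\mathcal F=0\}$ is a finite-dimensional analytic manifold $\mathcal N$ near $v_0$. There $E^{-1}(0)$ is the zero set of the analytic function $E|_{\mathcal N}$. By {\L}ojasiewicz's theorem (see \cite[\S2]{BM}), the zero set of a real-analytic function on a finite-dimensional analytic manifold has a locally finite partition into connected analytic submanifolds.
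\end{proof}

\section{Decay of Solitary Waves}\label{sec:decay}

The goal of this section is:

\begin{theorem}\label{thm:decay}
Let $0\neq u\in L^2\cap L^4$ solve \eqref{prof}. Then $\lambda=0$, $u$ is continuous, and
\begin{equation}\label{Poh}
\int V\rho=0 .
\end{equation}
Moreover, there are $a>1$, $\eta>0$, and a continuous function $u_0\not\equiv0$ on $\R^2\setminus\{0\}$, homogeneous of degree $-a$, such that
\[
u=u_0+O(r^{-a-\eta}),\qquad V-V_0\in Y_{2+\eta}\text{ at infinity}.
\]
In each quadrant $\Gamma$, the function $u_0$ is a multiple of $U_a$ if $a\in\Sigma_\Gamma$, and is zero otherwise.
\end{theorem}

We call $u_0$ the \emph{tail} of $u$. The proof has four steps.

\subsection{The Frequency}

\begin{lemma}\label{lem:first}
Let $d$ be one of the functions $r$, $|x_1|$, $|x_2|$. Suppose that $|u(p)|\lesssim\|Vu\|_{L^1(d\ge d(p))}$ almost everywhere. Then $|u|\lesssim(1+d)^{-1}$, and $\|V\|_{L^2(d\ge R)}\lesssim(1+R)^{-1}$ for $R\geq0$.
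\end{lemma}

\begin{proof}
The function $S(R)=\esssup_{d\ge R}|u|$ is bounded. Split $\rho$ at $d=R/2$. Since $d$ is a seminorm with $d\lesssim r$,
\[
\|V\|_{L^2(d\ge R)}\lesssim\|\rho\|_{L^2(d\ge R/2)}+M\|k\|_{L^2(d\ge R/2)}\lesssim S(R/2)+R^{-1}.
\]
Hence $S(R)\lesssim\|u\|_{L^2(d\ge R)}\left(S(R/2)+R^{-1}\right)$. The first factor tends to zero, so $RS(R)\le\frac12\cdot\frac R2S(\frac R2)+1$ for large $R$. Thus $RS(R)$ is bounded, and both claims follow.
\end{proof}

\begin{lemma}\label{lem:freq}
If $\lambda\ne0$, then $u=0$.
\end{lemma}

\begin{proof}
Label $x_1,x_2$ as $\tau,\varsigma$ in such a way that \eqref{prof} reads
\[
u_{\tau\tau}-u_{\varsigma\varsigma}+|\lambda|u=F,\qquad F=\pm Vu\in L^1 .
\]
Take the Fourier transform in $\varsigma$, and put $\Omega=(\xi^2+|\lambda|)^{1/2}$. For almost every $\xi$,
\begin{equation}\label{Duh}
\hat u(\tau,\xi)=\int_\tau^\infty\frac{\sin\left((\tau'-\tau)\Omega\right)}\Omega\hat F(\tau',\xi)\,d\tau' .
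\end{equation}
Indeed, the two sides differ by a combination of $e^{\pm i\tau\Omega}$, while the left side is in $L^2(d\tau)$ and the right side tends to zero as $\tau\to+\infty$. The same formula holds with $\infty$ replaced by $-\infty$.

The Klein--Gordon kernel $\frac12J_0\big(\sqrt{|\lambda|(\tau^2-\varsigma^2)}\big)\one_{|\varsigma|<\tau}$ is bounded, so Lemma \ref{lem:first} applies with $d=|\tau|$. Cauchy--Schwarz on dyadic intervals then gives $\int\|V(\tau)\|_{L^2_\varsigma}d\tau<\infty$. Since $\Omega^{-1}\in L^2(d\xi)$, \eqref{Duh} shows that $\|u(\tau)\|_{L^2_\varsigma}$ is bounded and that
\[
\|u(\tau)\|_{L^2_\varsigma}\lesssim\int_\tau^\infty\|V(\tau')\|_{L^2_\varsigma}\|u(\tau')\|_{L^2_\varsigma}\,d\tau' .
\]
Gronwall's inequality gives $u=0$.
\end{proof}

From now on $\lambda=0$.

\subsection{The Pohozaev Identity}

\begin{lemma}\label{lem:Poh}
The function $u$ is continuous, and
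\begin{equation}\label{Volt}
u(x,y)=-\int_x^{\pm\infty}\!\!\int_y^{\pm\infty}Vu\,dy'\,dx'
\end{equation}
for all four choices of signs. Moreover $u\in X_1$, $V\in Y_2$, the sequence $\alpha_j=2^j\sup_{A_j}|u|$ is square summable, and \eqref{Poh} holds.
\end{lemma}

\begin{proof}
Since $u_{xy}=-Vu\in L^1$, for almost all $x,y,x'',y''$ we have
\[
u(x,y)-u(x'',y)-u(x,y'')+u(x'',y'')=-\int_x^{x''}\!\!\int_y^{y''}Vu .
\]
Average over $\pm x'',\pm y''\in[N,2N]$ and let $N\to\infty$. The last three terms on the left disappear because $u\in L^2$. This gives \eqref{Volt} and continuity. Choosing the signs to point away from the origin, we get
\begin{equation}\label{out}
|u(p)|\le\|Vu\|_{L^1(r'\ge r)} .
\end{equation}
By Lemma \ref{lem:first}, $u\in X_1$ and $V\in Y_2$. Then \eqref{out} gives $\alpha_j\lesssim\sum_{i\ge j}2^{j-i}\|u\|_{L^2(A_i)}$, which is square summable.

By \eqref{Volt}, $u_x=\int_y^{\pm\infty}Vu\,dy'$. Hardy's inequality gives $\|u_x\|_2\le2\|yVu\|_2<\infty$, and likewise $u_y\in L^2$. Also $u_{xy}\in L^2$ and $p\cdot\nabla\rho\in L^2$. Multiply the equation by $\vartheta(p/R)\,p\cdot\nabla\bar u$, where $\vartheta\in C_0^\infty$ is real and equals $1$ near $0$, and integrate the real part. Since
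\[
2\re\left(u_{xy}\,p\cdot\nabla\bar u\right)=\partial_y(x|u_x|^2)+\partial_x(y|u_y|^2),
\]
letting $R\to\infty$ gives $\int V\,p\cdot\nabla\rho=0$. On the other hand, $\rho_t=\rho(t\,\cdot)$ satisfies $\int\rho_t(\gamma+\K)\rho_t=t^{-2}\int V\rho$. Differentiating at $t=1$ gives $\int V\,p\cdot\nabla\rho=-\int V\rho$.
\end{proof}

\subsection{Gain of a Power}
The delicate case in the next result is $1\in\Sigma_\Gamma$, where a tail such as $(r\log r)^{-1}$ must be excluded. It is excluded because the mass inside radius $r$ approaches $M$ from below.

\begin{proposition}\label{prop:gain}
We have $u\in X_{1+\eta}$ for some $\eta>0$.
\end{proposition}

\begin{proof}
Let $M_>(R)=\int_{r>R}\rho$. By \eqref{Kest} we may write $V_0-V=M_>(r)k+E$, where for $j\geq1$
\[
2^j\|E\|_{L^2(A_j)}\lesssim e_j:=\sum_i2^{-|i-j|}\alpha_i^2 .
\]
The sequence $e_j$ is summable. Put
\[
\delta_j=M_>(2^j)+\sum_{i\ge j}e_i,\qquad \alpha_j^*=\sup_{i\ge j}\alpha_i .
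\]
Both sequences decrease to zero. The function $F=(\Box+V_0)u=(V_0-V)u$ satisfies $\|F\|_{L^1(A_j)}\lesssim2^{-j}\delta_j\alpha_j^*$ for $j\geq1$, and $\int_{A_0}r^c|F|<\infty$ for all $c>0$. Choose $\eta\in(0,1)$ so that $[1-\eta,1+\eta]$ meets each $\Sigma_\Gamma$ at most in the point $1$. For $j\ge1$ set
\[
\omega_j=2^{-\eta j}+\sum_{i=1}^j2^{-\eta(j-i)}\delta_i\alpha_i^* .
\]
By monotonicity, $\omega_l\lesssim\omega_j$ for $l\geq j$. We claim that
\begin{equation}\label{claim}
\alpha_j^*\lesssim\omega_j .
\end{equation}

Fix a quadrant $\Gamma$. Let $U=U_1$ and $U^*=U_1^*$ if $1\in\Sigma_\Gamma$, and let $U=U^*=0$ otherwise. By Proposition \ref{prop:R}(iii), $u=R_{1-\eta}F$. Using Proposition \ref{prop:R}(ii) in the region $r'<r$, we obtain $u=A(r)U+w$, where
\[
A(R)=-\int_{\Gamma\cap\{r'<R\}}U^*F,\qquad
w=\int_{r'<r}R_{1+\eta}F+\int_{r'>r}R_{1-\eta}F .
\]
By Proposition \ref{prop:R}(i), for $p\in \Gamma\cap A_j$,
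\[
r|w(p)|\lesssim\int\min(r'/r,r/r')^\eta\,r'|F(p')|\,dp'\lesssim\omega_j .
\]
It remains to bound $A$ when $1\in\Sigma_\Gamma$. Since $ru\to0$ and $rw\to0$ at infinity, $A(R)\to0$. By \eqref{coords}, $RA'(R)=-\int_{r=R}U^*F|xy|\,ds$ for almost every $R$. Insert
\[
F=M_>AkU+M_>kw+Eu .
\]
The eigenvalue equation for $g_1$ gives
\[
\int U^*kU|xy|\,ds=\frac2M\int Wg_1^2\,ds=-\frac2M\Big(\frac14+\|g_1'\|_2^2\Big)=:-\theta<0 .
\]
Therefore
\[
RA'=\theta M_>A+\mathcal E_1+\mathcal E_2,
\]
where $|\mathcal E_1|\lesssim M_>\,\omega_j$ on $[2^j,2^{j+1})$ and $\int_{2^j}^{2^{j+1}}|\mathcal E_2|\,dR/R\lesssim e_j\alpha_j$. Let
\[
\Theta(R)=\exp\Big(-\theta\int_{R_1}^RM_>(t)\,\frac{dt}t\Big)\le1\qquad(R\geq R_1).
\]
Since $A\to0$, we have $A(R_1)=-\int_{R_1}^\infty\Theta\,(\mathcal E_1+\mathcal E_2)\,dR/R$. Also $\int_{R_1}^\infty\Theta M_>\,dR/R\le1/\theta$. Hence $|A(R_1)|\lesssim\omega_j+\delta_j\alpha_j^*\lesssim\omega_j$ for $R_1\ge2^j$. This proves \eqref{claim}.

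Finally, let $N_J=\max_{1\le j\le J}2^{\eta j/2}\alpha_j^*$. Since $\delta_i\to0$, \eqref{claim} gives $N_J\le C+N_J/2$ with $C$ independent of $J$. Thus $u\in X_{1+\eta/2}$.
\end{proof}

\subsection{The Tail}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
In view of Lemmas \ref{lem:freq} and \ref{lem:Poh}, only the expansion remains. Let $a=\sup\{c:u\in X_c\}$, so that $a>1$. If $u\in X_N$ with $N\geq2$, then \eqref{out}, Cauchy--Schwarz, and Lemma \ref{lem:first} give
\[
\|u\|_{X_N}\le\|u\|_{X_N}\sup_p\int_{r'\ge r}|V(p')|\Big(\frac{1+r}{1+r'}\Big)^Ndp'\le CN^{-1/2}\|u\|_{X_N},
\]
with $C$ independent of $N$. Since $u\neq0$, it follows that $a<\infty$.

By Proposition \ref{prop:gain} and Lemma \ref{lem:K}, $V-V_0\in Y_{2+\eta}$ at infinity for some $\eta\in(0,1)$. Choose $c\in(a,a+\eta)$ so that $(a,c]$ meets no $\Sigma_\Gamma$. Since $u\in X_{c-\eta}$, we have $(V_0-V)u\in Y_{c+2}$ at infinity. Apply Lemma \ref{lem:asy} in each quadrant. The terms with exponent less than $a$ vanish by the definition of $a$. Thus $u=u_0+O(r^{-c})$ with $u_0$ of the stated form, and $u_0\not\equiv0$ because $c>a$. Finally, $t^au(t\,\cdot)\to u_0$ locally uniformly on $\R^2\setminus\{0\}$ as $t\to\infty$, so $u_0$ is continuous across the axes.
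\end{proof}

\section{The Tail of a Davey--Stewartson Wave}\label{sec:tail}

In this section $u$ is the profile of a solitary wave of \eqref{DS}, so that \eqref{gammaK} and \eqref{mu} hold. Put
\[
z=\sqrt m\,x_1+ix_2,\qquad \epsilon=\frac{m-1}{m+1}\in(-1,1),
\]
and write $\partial=\partial_z$ and $\dbar=\partial_{\bar z}$. Then $|z|^2=(m+1)(x^2+2\epsilon xy+y^2)$ and
\begin{equation}\label{boxz}
\Box=(m+1)\big(\partial^2+2\epsilon\,\partial\dbar+\dbar^2\big),\qquad V_0=-(m+1)\,\mu\,(z^{-2}+\bar z^{-2}).
\end{equation}
The first term in the expansion of $u$ will force $m=1$, and the first nonlinear correction will force $\gamma=0$.

\subsection{Homogeneous Solutions}
We first show:

\begin{proposition}\label{prop:tail}
Suppose that (a) or (b) of Theorem \ref{thm:main} holds. Then $m=1$, $\mu=\nu(\nu+1)$ for some $\nu>1/2$, and the tail $u_0$ is a constant multiple of one of the following:
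\begin{itemize}
\item[(I)] $(x^2+y^2)^{-\nu}$, where $a=2\nu$;
\item[(II)] $(x^2-y^2)(x^2+y^2)^{-\nu}$, where $a=2\nu-2$ and $3/2<\nu<2$.
\end{itemize}
\end{proposition}

The next lemma uses neither (a) nor (b).

\begin{lemma}\label{lem:poly}
There is an integer $N\ge0$ such that, with $\nu=(a+N)/2$,
\[
\mu=\nu(\nu+1),\qquad u_0=|z|^{-2\nu}\sum_{j=0}^Nd_jz^j\bar z^{N-j},\qquad d_0d_N\ne0 .
\]
With the convention $d_{-1}=d_{N+1}=0$, we have for $0\le j\le N$
\begin{multline}\label{rec}
(j+1)(j-2\nu)d_{j+1}+2\epsilon(\nu-j)(\nu-N+j)d_j\\
+(N-j+1)(N-j-2\nu)d_{j-1}=0 .
\end{multline}
\end{lemma}

\begin{proof}
The tail is real-analytic in the open quadrants, since $W$ is. Near the positive $y$-axis write $u_0=y^{-a}f(x/y)$. For $t\neq0$,
\[
tf''+(a+1)f'=V_0(t,1)f .
\]
The point $t=0$ is a regular singular point with exponents $0$ and $-a$. On each side of it, the bounded solutions are the multiples of the analytic solution with value $1$ at $t=0$. The two multiples agree because $u_0$ is continuous. The other half-axes are treated in the same way. So $u_0$ is analytic on $\R^2\setminus\{0\}$ and solves $(\Box+V_0)u_0=0$ there.

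Expanding in a Fourier series in $\arg z$, we get
\[
u_0=\sum_{l\in\mathbb Z}c_l\,z^{\alpha(l)}\bar z^{\beta(l)},\qquad \alpha(l)=\frac{l-a}2,\quad\beta(l)=\frac{-l-a}2,
\]
with exponentially decaying $c_l$. Let $P(t)=t(t-1)-\mu$. By \eqref{boxz},
\begin{equation}\label{rec0}
P(\alpha(l)+1)\,c_{l+2}+2\epsilon\,\alpha(l)\beta(l)\,c_l+P(\beta(l)+1)\,c_{l-2}=0 .
\end{equation}
As $|l|\to\infty$, the transfer matrix of \eqref{rec0} tends to that of $c_{l+2}-2\epsilon c_l+c_{l-2}=0$. The limit has two distinct eigenvalues of modulus one, so it preserves a norm on $\mathbb C^2$. In this norm, for any $\delta>0$ and all large $l$,
\[
\|(c_{l+2},c_l)\|\ge(1-\delta)\|(c_l,c_{l-2})\| ,
\]
and similarly as $l\to-\infty$. Exponential decay now forces $c_l=0$ for large $|l|$.

Choose a parity class of indices on which $c_l$ is not identically zero. Let $l_-\le l_+$ be the extreme indices in this class with $c_l\ne0$, and put $N=(l_+-l_-)/2$. Taking $l=l_\pm\pm2$ in \eqref{rec0} shows that $\alpha(l_-)$ and $\beta(l_+)$ are roots of $P$. Their sum is $-a-N<0$, whereas the two roots of $P$ add up to $1$. Hence both equal $-\nu$, which gives $\mu=\nu(\nu+1)$ and $l_\pm=\pm N$. Since $\mu$ and $a$ determine $N$, only one parity class occurs. Finally, \eqref{rec} follows from \eqref{rec0} and $P(j-\nu)=j(j-1-2\nu)$.
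\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
Suppose that (a) holds. Then $\nu<2$, so $N=2\nu-a\le2$. The cases $j=0$ and $j=N$ of \eqref{rec} read
\[
d_1=\epsilon(\nu-N)d_0,\qquad d_{N-1}=\epsilon(\nu-N)d_N .
\]
If $N=0$, this gives $\epsilon=0$, and we are in case (I). If $N=1$, then $1<\nu<2$ and $|\epsilon|(\nu-1)=1$, which is impossible. If $N=2$, then $3/2<\nu<2$, and the case $j=1$ of \eqref{rec} is
\[
(1-2\nu)(d_0+d_2)+\epsilon(\nu-1)^2d_1=0 .
\]
If $\epsilon\ne0$, then $d_0=d_2$, and so $2(1-2\nu)+\epsilon^2(\nu-1)^2(\nu-2)=0$. This is impossible, as both terms are negative. Thus $\epsilon=0$, $d_1=0$, and $d_2=-d_0$, which is case (II).

Suppose that (b) holds. By analyticity, $u_0$ vanishes identically in no quadrant. By (b), the eigenfunction $g_a$ does not change sign, so it is the ground state of $H$ in every quadrant. We have
\[
W=-\nu(\nu+1)\big(\log(\cosh s+\sigma\epsilon)\big)'' ,
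\]
and a direct computation shows that $f=(\cosh s+\sigma\epsilon)^{-\nu}$ satisfies
\[
Hf=-\nu^2\frac{\cosh s}{\cosh s+\sigma\epsilon}\,f .
\]
If $\epsilon\ne0$, choose a quadrant with $\sigma\epsilon<0$. There $\langle Hf,f\rangle<-\nu^2\|f\|^2$, so $a>2\nu$. This contradicts $a=2\nu-N$. Hence $\epsilon=0$ and $f$ is the ground state, which is case (I).
\end{proof}

\begin{remark}
If $m\neq1$, the determinant of the system \eqref{rec} is a polynomial in $\nu$ with leading term $(2\epsilon\nu^2)^{N+1}$. Since $N<2\nu-1$, the possible masses of solitary waves lie in a discrete set that does not depend on $\chi$. At $\nu=2$, which is the mass $3M_*$, the function $\operatorname{Im}z^{-2}$ solves $(\Box+V_0)u_0=0$ for every $m$. This is where the proof of Proposition \ref{prop:tail} stops.
\end{remark}

\subsection{The First Nonlinear Correction}
We now show:

\begin{proposition}\label{prop:gamma}
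If $m=1$, $\mu=\nu(\nu+1)$, and $u_0$ is as in (I) or (II), then $\gamma=0$.
\end{proposition}

After multiplying $u$ by a constant of modulus one, we may assume that $u_0$ is a positive multiple of the function in (I) or (II). It is then even in $x$ and in $y$. We now have $\Box=2(\partial^2+\dbar^2)$ and $\K=\frac b2\Box\Delta^{-1}$, and $W=-\nu(\nu+1)\sech^2s$ in every quadrant. Put
\[
a'=3a-2>a .
\]
The ground state $\sech^\nu s$ corresponds to the exponent $2\nu$. In case (II), $g_a$ has exactly one zero, so $2\nu=a+2$ is the only element of $\Sigma$ above $a$. In that case $a'<a+2$, because $a<2$. Thus in both cases we may decrease the number $\eta$ of Theorem \ref{thm:decay} so that
\begin{equation}\label{gap}
0<\eta<1,\qquad(a,a'+\eta]\cap\Sigma=\emptyset,\qquad (2a,2a+\eta]\cap\mathbb Z=\emptyset .
\end{equation}

The multipoles of $\rho$ contribute to $V$ at lower order than the nonlinear terms. The next lemma absorbs all of them into an exact solution of a linear equation.

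\begin{lemma}\label{lem:multi}
There are functions $V_1$ and $U$, smooth near infinity, and a function $\phi_1$, smooth away from the origin, homogeneous of degree $2-2a$, and even in $x$ and in $y$, such that near infinity
\[
(\Box+V_1)U=0,\qquad U=u_0+O(r^{-a-1}),\qquad V-V_1-\gamma u_0^2-\Box\phi_1\in Y_{2a+\eta}.
\]
\end{lemma}

\begin{proof}
With $\theta=\arg z$ we have $u_0^2=|z|^{-2a}(C_0+C_4\cos4\theta)$. In case (I) $C_4=0$, and in case (II) $0<2a-2<2$. Since
\[
\Delta\big(|z|^{2-2a}\cos l\theta\big)=\big((2a-2)^2-l^2\big)|z|^{-2a}\cos l\theta,
\]
the equation $\Delta\phi_1=\frac b2u_0^2$ has a solution of the required form. Let $\vartheta$ be smooth, equal to $0$ near the origin and to $1$ near infinity. Then
\[
f=\tfrac b2\rho-\Delta(\vartheta\phi_1)\in X_{2a+\eta},\qquad \K\rho=\Box(\vartheta\phi_1)+\Box\Delta^{-1}f .
\]
Since $\nabla\phi_1=o(r^{-1})$, we have $\iint f\,dx_1dx_2=4\pi\mu$.

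Off the diagonal, $\Box\Delta^{-1}$ has the kernel $(4\pi)^{-1}\Box\log|z-z'|^2$ with respect to $dx_1'dx_2'$. Repeat the proof of Lemma \ref{lem:K}, now expanding $\log(z-z')$ in powers of $z'/z$ up to order $L=\lfloor2a-2\rfloor$. By \eqref{gap}, $L<2a+\eta-2<L+1$. Hence the moments of $f$ of order at most $L$ converge. For $p\in A_j$, the Taylor remainder and the truncation of the moments contribute at most a constant times
\[
2^{-j(L+3)}\int_{r<2^{j-1}}r^{L+1}|f|+\sum_{l=0}^L2^{-j(l+2)}\int_{r\geq2^{j-1}}r^l|f|\lesssim2^{-j(2a+\eta)} .
\]
The part of $f$ in $r\ge 2^{j-1}$ is estimated as in that proof. We conclude that, at infinity,
\[
\Box\Delta^{-1}f-V_1\in Y_{2a+\eta},\qquad V_1=\Box(h+\bar h),\qquad h=\mu\log z+\sum_{l=1}^Lh_lz^{-l},
\]
for some constants $h_l$. This gives the last assertion of the lemma. The equation separates:
\[
\Box+V_1=2(\partial^2+h'')+2\big(\dbar^2+\overline{h''}\big).
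\]

In case (I), the equation $\psi''+h''\psi=0$ has a regular singular point at infinity, with leading behaviors $z^{-\nu}$ and $z^{\nu+1}$. The first gives a solution $\psi=z^{-\nu}(1+O(1/z))$ whose second factor is analytic at infinity. We take for $U$ the appropriate multiple of the single-valued function $|\psi|^2$.

In case (II), $L\le1$, and we put $h_1=0$ if $L=0$. We replace $h$ by $\mu\log(z+h_1/\mu)$. This changes $V_1$ by $O(r^{-4})$, which is allowed since $2a+\eta<4$. We then take $U(z)=u_0(z+h_1/\mu)$.
\end{proof}

\begin{lemma}\label{lem:w1}
There is a continuous function $w_1$ on $\R^2\setminus\{0\}$, homogeneous of degree $-a'$, with
\[
(\Box+V_0)w_1=-F_1,\qquad F_1=(\gamma u_0^2+\Box\phi_1)u_0 .
\]
\end{lemma}

\begin{proof}
Let $w=u-\vartheta U$, where the cutoff $\vartheta$ now vanishes on a large disc. Then $w$ is continuous and belongs to $X_{a+\eta}$. Near infinity,
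\[
F:=(\Box+V_0)w=(V_0-V)w-(V-V_1)U .
\]
Here $V_0-V\in Y_{2+\eta}$ and $(V-V_1)U-F_1\in Y_{a'+2+\eta}$ at infinity, and $F_1$ is homogeneous of degree $-a'-2$.

Suppose that $w\in X_c$ with $c>a$, and let $c'=\min(a',c+\eta)$. Then $F\in Y_{c'+2}$ at infinity. In the expansion of Lemma \ref{lem:asy}, only exponents not exceeding $a$ can occur, by \eqref{gap}. Their coefficients vanish because $w=o(r^{-a})$. Hence $w=R_{c'}F$ in each quadrant, and $w\in X_{c'}$. After finitely many steps we obtain $w\in X_{a'}$ and $w=R_{a'}F$.

Now $F_2=F+F_1$ belongs to $Y_{a'+2+\eta}$ at infinity, and $\int_{A_0}r^{a'+\eta}|F_2|<\infty$. Since $R_{a'}=R_{a'+\eta}$, the first part of Lemma \ref{lem:asy} gives $R_{a'}F_2=O(r^{-a'-\eta})$. By \eqref{Rgap}, the integral $w_1=-R_{a'}F_1$ converges in each quadrant, and it is homogeneous of degree $-a'$. Thus $t^{a'}w(t\,\cdot)\to w_1$ locally uniformly away from the origin. It follows that $w_1$ is continuous across the axes, and the equation for $w_1$ is the limit of the rescaled equation for $w$.
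\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gamma}]
Let $w^\sharp$ be the part of $w_1$ that is odd in both variables:
\[
w^\sharp(x,y)=\tfrac14\big(w_1(x,y)-w_1(-x,y)-w_1(x,-y)+w_1(-x,-y)\big).
\]
It is continuous away from the origin and vanishes on the axes. The functions $V_0$ and $\Box\phi_1$ are odd in each variable, and $u_0$ is even. Therefore
\[
(\Box+V_0)w^\sharp=-\gamma u_0^3 .
\]
Put $\kappa=a/2$ and $\kappa'=a'/2=3\kappa-1$. In the first quadrant write $u_0=(xy)^{-\kappa}g(s)$ and $w^\sharp=(xy)^{-\kappa'}G(s)$. Then
\[
(H+\kappa^2)g=0,\qquad(H+\kappa'^2)G=-\gamma g^3 .
\]
The vanishing of $w^\sharp$ on the axes means that $G=o(e^{-\kappa'|s|})$ as $s\to\pm\infty$. Since $g^3=O(e^{-(\kappa'+1)|s|})$, the same bound holds for $G''$, and hence for $G'$.

The function $g$ is even in case (I) and odd in case (II), and in both cases $g>0$ on $(0,\infty)$. Let $f$ solve $(H+\kappa'^2)f=0$ with the same Cauchy data as $g$ at $s=0$. Then $f$ has the parity of $g$, and $f$ and $f'$ are $O(e^{\kappa'|s|})$. Moreover,
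\[
(f'g-fg')'=(\kappa'^2-\kappa^2)fg .
\]
So $f/g$ starts at $1$ and increases on $(0,\infty)$ as long as it is positive. Hence $fg^3>0$ for $s\ne0$. By Green's formula,
\[
-\gamma\int_\R fg^3\,ds=\big[f'G-fG'\big]_{-\infty}^\infty=0,
\]
and therefore $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By Proposition \ref{prop:tail}, $m=1$ and $\mu>0$, so $b>0$ by \eqref{mu}. By Proposition \ref{prop:gamma} and \eqref{gammaK}, $\chi+b/2=0$.
\end{proof}

\section{Perturbation of the Coupling Constant}\label{sec:perturb}

We return to a general multiplier $\K$ and prove:

\begin{theorem}\label{thm:count}
For fixed $\K$, there are at most countably many $\gamma\in\R$ for which \eqref{prof} has a nonzero solution in $L^2\cap L^4$ for some $\lambda\in\R$.
\end{theorem}

By Theorem \ref{thm:decay} we may take $\lambda=0$. For $1<a<3/2$, let $Z=Z_a$ and $Z^\sharp$ be the spaces of complex-valued functions, regarded as real Banach spaces, with the norms
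\[
\|u\|_Z=\big\|2^{j(a-1/2)}\|u\|_{L^4(A_j)}\big\|_{\ell^4},\qquad
\|F\|_{Z^\sharp}=\big\|2^{j(a+1/2)}\|F\|_{L^{4/3}(A_j)}\big\|_{\ell^4}.
\]
The space $Z$ is separable, and $X_c\subset Z\subset L^2\cap L^4$ for $c>a$. H\"older's inequality gives
\begin{equation}\label{Hold}
\begin{gathered}
\|u\bar v\|_{Y_{2a}}\le\|u\|_Z\|v\|_Z,\qquad\|fu\|_{Z^\sharp}\le\|f\|_{Y_2}\|u\|_Z,\\
\big\|2^{ja}\|F\|_{L^1(A_j)}\big\|_{\ell^4}\lesssim\|F\|_{Z^\sharp}.
\end{gathered}
\end{equation}
By Lemma \ref{lem:K}, $(u,\gamma)\mapsto V[u,\gamma]$ is a continuous polynomial map from $Z\times\R$ to $Y_2$. Let $\mathcal S_a\subset Z\times\R$ be the set of solutions $(u,\gamma)$ of \eqref{prof} with $\lambda=0$ and $u\ne0$. We call such a solution \emph{nonresonant} if $a$ belongs to none of the four sets $\Sigma_\Gamma$ determined by its mass.

\begin{proposition}\label{prop:isol}
Every nonresonant $(u^\circ,\gamma^\circ)\in\mathcal S_a$ has a neighborhood in $\mathcal S_a$ on which $\gamma=\gamma^\circ$.
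\end{proposition}

\subsection{A Fredholm Equation}

\begin{lemma}\label{lem:T}
Let $\mathsf T$ be an integral operator whose kernel satisfies
\[
|\mathsf T(p,p')|\lesssim\min_\pm\Big(\frac{1+r'}{1+r}\Big)^{a\pm\eta}
\]
for some $\eta>0$. Then $\mathsf T:Z^\sharp\to Z$ is bounded, and $\mathsf T\one_{r<R}$ is compact for each $R$.
\end{lemma}

\begin{proof}
We have $2^{ja}\esssup_{A_j}|\mathsf TF|\lesssim\sum_i2^{-\eta|i-j|}2^{ia}\|F\|_{L^1(A_i)}$. Boundedness follows from Young's inequality and \eqref{Hold}. The same estimate shows that $\one_{r>R'}\mathsf T\one_{r<R}\to0$ in norm as $R'\to\infty$. The kernel of $\one_{r\le R'}\mathsf T\one_{r<R}$ belongs to $L^4(dp\,dp')$, and this norm dominates the operator norm from $L^{4/3}$ to $L^4$. So this operator is a limit of operators of finite rank.
\end{proof}

Let $V_0^\circ$ and $R_a$ be the potential and the kernels of \S\ref{sub:model} for the mass of $u^\circ$. Set $R_a(p,p')=0$ if $p$ and $p'$ lie in different quadrants. With $\varpi=\min(r,1)^a$, define the kernels
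\[
\mathsf T_1(p,p')=\one_{r\ge1}R_a(p,p')\,\varpi(p')^{-1},\qquad
\mathsf T_2(p,p')=-\one_{r<1}\one_{x'>x,\ y'>y}.
\]
Both satisfy the hypothesis of Lemma \ref{lem:T}, the first by \eqref{Rgap}. Since $a>1$, we have $\varpi V_0^\circ\in Y_2$. Hence
\[
\mathcal F(u,\gamma)=u-\mathsf T_1\big(\varpi(V_0^\circ-V[u,\gamma])u\big)-\mathsf T_2\big(V[u,\gamma]u\big)
\]
is a continuous polynomial map from $Z\times\R$ to $Z$.

\begin{lemma}\label{lem:Fred}
The map $\mathcal F$ vanishes on $\mathcal S_a$, and $D\mathcal F(u^\circ,\gamma^\circ)$ is Fredholm.
\end{lemma}

\begin{proof}
Let $(u,\gamma)\in\mathcal S_a$. For $r<1$, the identity $\mathcal F=0$ is \eqref{Volt}. By \eqref{out} and \eqref{Hold}, $u\in X_a$. Also, $F=(\Box+V_0^\circ)u=(V_0^\circ-V)u$ satisfies $\int r^c|F|<\infty$ for $0<c<a$. Proposition \ref{prop:R} therefore gives $u=R_{a-\eta}F=R_aF$ for small $\eta$. This is the identity $\mathcal F=0$ for $r\ge1$.

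Write $V^\circ=V[u^\circ,\gamma^\circ]$. For $v\in Z$ put $\dot V=2(\gamma^\circ+\K)\re(\overline{u^\circ}v)$, so that $\|\dot V\|_{Y_2}\lesssim\|v\|_Z$. Then $D_u\mathcal F(u^\circ,\gamma^\circ)=I-\mathsf T_1B_1-\mathsf T_2B_2$, where the operators
\[
B_1v=\varpi\big((V_0^\circ-V^\circ)v-\dot Vu^\circ\big),\qquad B_2v=V^\circ v+\dot Vu^\circ
\]
are bounded from $Z$ to $Z^\sharp$. By Lemma \ref{lem:K}, $V_0^\circ-V^\circ\in Y_{2a}$ at infinity. So for large $R$,
\[
\|\one_{r\geq R}B_1\|\lesssim R^{2-2a}+\|\one_{r\ge R}u^\circ\|_Z\to0,\qquad\|\mathsf T_2\one_{r\ge R}\|\lesssim R^{-a}\to0 .
\]
By Lemma \ref{lem:T}, $\mathsf T_1B_1$ and $\mathsf T_2B_2$ are compact. Adding the one-dimensional variable $\gamma$ preserves the Fredholm property.
\end{proof}

\subsection{Curves of Solutions}

\begin{lemma}\label{lem:curve}
The coupling constant $\gamma$ is constant along every $C^1$ curve in $Z\times\R$ that lies in $\mathcal S_a$.
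\end{lemma}

\begin{proof}
Let a dot denote the derivative along the curve. Then $\Box\dot u+V\dot u+\dot Vu=0$, where $\dot V=\dot\gamma\rho+(\gamma+\K)\dot\rho$. Both $u$ and $\dot u$ lie in $L^2\cap L^4$, and both $\Box u$ and $\Box\dot u$ lie in $L^{4/3}$. By mollification, $\int\bar u\,\Box\dot u=\int\dot u\,\Box\bar u$. Since $V$ is real, it follows that $\int\dot V\rho=0$. By the symmetry of $\K$, this says that
\[
\dot\gamma\int\rho^2+\int V\dot\rho=0 .
\]
On the other hand, \eqref{Poh} holds at every point of the curve, and its derivative is
\[
\dot\gamma\int\rho^2+2\int V\dot\rho=0 .
\]
Since $\rho\not\equiv0$, these two identities give $\dot\gamma=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:isol}]
Since $L^1(\R^2)\subset H^{-2}(\R^2)$, the function
\[
E(u,\gamma)=\big\|\Box u+V[u,\gamma]u\big\|_{H^{-2}}^2
\]
is a continuous polynomial on $Z\times\R$. Its zero set is $\mathcal S_a\cup(\{0\}\times\R)$, on which $\mathcal F$ vanishes. By Lemmas \ref{lem:Fred} and \ref{lem:an}, a neighborhood of $(u^\circ,\gamma^\circ)$ in $\mathcal S_a$ is covered by finitely many connected analytic submanifolds contained in $\mathcal S_a$. By Lemma \ref{lem:curve}, $\gamma$ is constant on each of them. So $\gamma$ takes finitely many values on this neighborhood, and only the value $\gamma^\circ$ on a smaller one.
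\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Since $Z_a\times\R$ is separable, the nonresonant points of $\mathcal S_a$ are covered by countably many of the neighborhoods of Proposition \ref{prop:isol}. They therefore yield countably many values of $\gamma$. By Theorem \ref{thm:decay}, any nonzero solution in $L^2\cap L^4$ belongs to $Z_a$ for all $a>1$ close to $1$. As the sets $\Sigma_\Gamma$ are finite, it is a nonresonant point of $\mathcal S_a$ for some rational $a\in(1,3/2)$. Taking the union over such $a$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By \eqref{gammaK}, $\K$ depends only on $m$ and $b$, and $\chi=\gamma-b/(1+m)$. Apply Theorem \ref{thm:count}.
\end{proof}

\appendix

\section{Estimates on the Green's Function of the Model Operator}\label{app}

Here we prove Proposition \ref{prop:R}. We first recall the construction of the resolvent of $H$ (see \cite{DT}). For $\re\zeta>0$, the equation $(H+\zeta^2)f=0$ has the Jost solutions $e^{\mp\zeta s}n_\pm(s,\zeta)$, where
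\[
n_+(s)=1+\int_s^\infty\frac{1-e^{-2\zeta(s'-s)}}{2\zeta}W(s')n_+(s')\,ds'
\]
and $n_-$ is defined symmetrically. The functions $n_\pm$ are analytic in $\zeta$, and iteration gives
\[
\sup_s|n_\pm-1|\le e^{\|W\|_1/|\zeta|}-1 .
\]
The Wronskian of the Jost solutions is $D(\zeta)=2\zeta+\int Wn_+\,ds$. It vanishes in $\re\zeta>0$ exactly when $2\zeta\in\Sigma$. The kernel of $(H+\zeta^2)^{-1}$ is
\[
G_\zeta(s,s')=e^{-\zeta|s-s'|}\,\frac{n_+(\max(s,s'))\,n_-(\min(s,s'))}{D(\zeta)} .
\]
At $\zeta=a/2$ with $a\in\Sigma$, it has a simple pole with residue $g_a(s)g_a(s')/a$. Let $G^0_\zeta=e^{-\zeta|s-s'|}/2\zeta$. In any strip $0<c_0\le\re\zeta\le c_1$, at a fixed distance from the poles, the bounds above give
\begin{equation}\label{Gest}
|G_\zeta-G_\zeta^0|\lesssim|\zeta|^{-2}e^{-\re\zeta\,|s-s'|}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:R}]
Define
\[
\mathcal R_c(\tau,s,s')=\frac12\one_{\tau>|s-s'|}+\frac1{2\pi i}\int_{\re\zeta=c/2}e^{\zeta\tau}\big(G_\zeta-G^0_\zeta\big)(s,s')\,d\zeta,
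\]
and put $R_c(p,p')=2\sigma\,\mathcal R_c(T'-T,s,s')$. This kernel is homogeneous of degree zero. By \eqref{Gest}, $|\mathcal R_c|\lesssim e^{c(\tau-|s-s'|)/2}$. Since
\[
e^{(T'-T-|s-s'|)/2}=\min\big(|x'/x|,|y'/y|\big)\le r'/r,
\]
we obtain (i). Property (ii) follows by shifting the contour, which is justified by \eqref{Gest}.

For (iii), put $\Phi=xyF$, so that $(\partial_T^2+H)w=\Phi$. By \eqref{coords} and the hypotheses,
\[
\iint e^{cT/2}|\Phi|\,dT\,ds<\infty,\qquad\int e^{cT/2}|w(T,s)|\,dT\lesssim e^{-c|s|/2}.
\]
For $\re\zeta=c/2$, the transform $\tilde w(\zeta,s)=\int e^{\zeta T}w\,dT$ is therefore a bounded solution of $(H+\zeta^2)\tilde w=\tilde\Phi$, where $\tilde\Phi\in L^1(ds)$ is the transform of $\Phi$. Since $D(\zeta)\ne0$, the bounded solution is unique, so
\[
\tilde w(\zeta,s)=\int G_\zeta(s,s')\tilde\Phi(\zeta,s')\,ds' .
\]
The first term of $\mathcal R_c$ is the inverse Laplace transform of $G^0_\zeta$. Hence $e^{-c\tau/2}\mathcal R_c$ is the inverse Fourier transform of $\xi\mapsto G_{c/2+i\xi}(s,s')$, which is bounded in $L^2(d\xi)$ uniformly in $s$ and $s'$. The convolution theorem in $T$ now gives
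\[
w(T,s)=\iint\mathcal R_c(T'-T,s,s')\,\Phi(T',s')\,dT'\,ds' .
\]
By \eqref{coords}, $\Phi\,dT'ds'=2\sigma F\,dp'$, so the right side is $R_cF$.
\end{proof}

\end{document}
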